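# A partial-fraction proof of the Bleher–Di formula for real zeros of the Kac polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Di computed all limiting correlation functions of the real zeros of the Kac polynomial. We derive their formula from the Kac–Rice formula and a single partial-fraction expansion, read once at $z$ and once at $1/z$. The coefficients of the expansion are never computed. The proof uses no Gaussian conditioning, no induction, and neither the determinant nor the inverse of a Cauchy matrix. We also restore a factor missing from the original statement.

## 1. The theorem

Let $f_n(z)=c_0+c_1z+\dots+c_nz^n$, where the $c_k$ are independent standard real Gaussians. Write $N(F,I)$ for the number of zeros of $F$ in an interval $I$. For distinct real $t_1,\dots,t_m$, the $m$-point correlation function of the zeros is

$$
K_{nm}(t_1,\dots,t_m)=\lim \frac{\mathbb E\prod_i N(f_n,I_i)}{\prod_i|I_i|},
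$$

where each interval $I_i\ni t_i$ shrinks to $t_i$.

Straighten each zero $\tau\in(-1,1)$ to $\pi^{-1}\operatorname{artanh}\tau$. The straightened zeros have correlation functions

$$
k_{nm}(s_1,\dots,s_m)=K_{nm}(t_1,\dots,t_m)\prod_i\pi(1-t_i^2),\qquad t_i=\tanh\pi s_i. \tag{1}
$$

For a positive definite $m\times m$ matrix $C$, put

$$
\Psi(C)=\int_{\mathbb R^m}|y_1\cdots y_m|\,e^{-y^{\top}Cy/2}\,dy .
$$

**Theorem** (Bleher–Di [1, Theorem 1.2], corrected). *For every $m\ge1$ and all distinct real $s_1,\dots,s_m$, the limit $k_m=\lim_{n\to\infty}k_{nm}$ exists, and*

$$
k_m(s_1,\dots,s_m)=2^{-m}\,\Psi(\Gamma)\prod_{i<j}\tanh^4\pi(s_i-s_j),
\qquad
\Gamma=\Big(\frac1{\cosh\pi(s_i-s_j)}\Big)_{i,j=1}^m. \tag{2}
$$

*In particular, $k_m$ is translation invariant.*

Section 3 proves the theorem. Section 4 proves the other results of [1] on the Kac polynomial, namely its Theorems 1.1, 1.3 and 1.4.

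**The correction.** In the arXiv text of [1], formula (1.12) lacks the product in (2). As printed, it is false for $m\ge2$. For $m=2$ it tends to infinity as $s_1-s_2\to0$, whereas Theorem 1.1 of the same paper shows that $k_2\to0$.

The factor is lost in the last change of variables. The substitution (4.39) of [1] produces $\prod_{i<j}\tanh^8\pi(s_i-s_j)$, and the prefactor in (4.36) cancels only four of these eight powers. Our (2) is equivalent to their (4.36), so it is the statement that their argument establishes.

## 2. Earlier proofs and what is new

**Bleher and Di** [1] apply the Kac–Rice formula. They then need the determinant of a $2m\times2m$ covariance matrix $\Delta$ and one block of its inverse (their Propositions 4.1 and 4.3). They find the determinant by a divisibility lemma, degree estimates at infinity and an induction for the constant. For the inverse they state that the proof is similar.

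**Forrester** [2] obtains a Pfaffian formula for the correlations from truncated random orthogonal matrices and skew-orthogonal polynomials.

**Matsumoto and Shirai** [5] prove the Pfaffian formula directly for the series $f=\sum_{k\ge0} c_kz^k$. The shortest earlier route to (2) that I know uses only a small part of their paper (Lemma 4.2 and §6.1), which adapts an idea of Peres and Virág [6]. Put $C=\big((1-t_it_j)^{-1}\big)_{i,j}$. Besides the Kac–Rice formula and the passage $n\to\infty$, that route has three steps.

- **(a)** A kernel identity and an induction show that $f$, conditioned to vanish at $t_1,\dots,t_m$, has the law of $f$ times a Blaschke product. Differentiating gives the conditional law of the $f'(t_i)$.
- **(b)** Cauchy's determinant formula then shows that the correlation function is $(2\pi)^{-m/2}(\det C)^{1/2}\,\mathbb E|f(t_1)\cdots f(t_m)|$.
- **(c)** This expectation has $C^{-1}$ in its exponent. To reach (2), one must add the explicit inverse of a Cauchy matrix [8].

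**What is new** is a proof of (2) in which one partial-fraction expansion with double poles, (7) below, replaces all three steps. The same few lines with simple poles would prove the Cauchy determinant and inverse formulas used in (b) and (c). Doubling the poles does not lengthen them, and it makes step (a) unnecessary. The expansion also shows that $\Delta$ is invertible, which justifies the limit $n\to\infty$.

The only probabilistic tool is the Kac–Rice formula, whose standard proof is included in the appendix. We do not reprove the Pfaffian formula, which goes beyond the theorem of [1].

The algebra has antecedents, and I claim novelty only for this derivation of the theorem. Schechter [8] inverted Cauchy matrices by interpolation, and Vavřín [9] treated confluent Cauchy matrices. The symmetry $z\mapsto1/z$ used below is the standard conjugation on a model space [3]. For simple nodes, its use to invert a Gram matrix appears in Rochberg [7, Proposition 3]. No result from these papers is used.

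## 3. Proof of the theorem

Fix distinct $t_1,\dots,t_m\in(-1,1)$. For a function $h$, put

$$
Jh=\big(h(t_1),\dots,h(t_m),\,h'(t_1),\dots,h'(t_m)\big)^{\top}.
$$

Applied entry by entry to a row of $2m$ functions, $J$ gives a $2m\times2m$ matrix.

For a positive definite $2m\times2m$ matrix $A$, let $p_A$ be the centred Gaussian density on $\mathbb R^m\times\mathbb R^m$ with covariance $A$. Put

$$
\Phi(A)=\int_{\mathbb R^m}|v_1\cdots v_m|\,p_A(0,v)\,dv .
$$

By dominated convergence, $\Phi$ is continuous. The Kac–Rice formula says that

$$
K_{nm}(t_1,\dots,t_m)=\Phi(\Delta_n) \tag{3}
$$

whenever the covariance matrix $\Delta_n$ of $Jf_n$ is positive definite.

### Step 1. Two matrices

Define two rows of $2m$ rational functions, and one scalar function:

$$
u(z)=\Big(\frac1{1-t_1z},\dots,\frac1{1-t_mz},\ \frac z{(1-t_1z)^2},\dots,\frac z{(1-t_mz)^2}\Big),
$$

$$
w(z)=\Big(\frac1{z-t_1},\dots,\frac1{z-t_m},\ \frac1{(z-t_1)^2},\dots,\frac1{(z-t_m)^2}\Big),
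$$

$$
\Theta(z)=\prod_{i=1}^m\Big(\frac{z-t_i}{1-t_iz}\Big)^2 .
$$

Let $a_k=J(z^k)$, so that $Jf_n=\sum_{k\le n}c_ka_k$. The geometric series and its derivative give $u(z)=\sum_{k\ge0}z^ka_k^{\top}$ for $|z|<1$. Hence

$$
\Delta_n=\sum_{k=0}^na_ka_k^{\top}\ \longrightarrow\ \Delta:=Ju . \tag{4}
$$

The matrix $\Delta$ is positive semidefinite, and its upper left block is $C=\big((1-t_it_j)^{-1}\big)_{i,j}$.

Near $t_i$ we have $\Theta(z)=d_i(z-t_i)^2+O\big((z-t_i)^3\big)$, where

$$
d_i=\frac1{(1-t_i^2)^2}\prod_{j\ne i}\Big(\frac{t_i-t_j}{1-t_it_j}\Big)^2>0. \tag{5}
$$

So at $t_i$ the function $\Theta/(z-t_i)$ has value $0$ and derivative $d_i$, while $\Theta/(z-t_i)^2$ has value $d_i$. Both functions have double zeros at the other $t_j$. With $D=\operatorname{diag}(d_1,\dots,d_m)$, this says that

$$
T:=J(\Theta w)=\begin{pmatrix}0&D\\ D&*\end{pmatrix}. \tag{6}
$$

In particular, $|\det T|=(\det D)^2\neq0$. The block $*$ plays no role.

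### Step 2. One expansion, read twice

Each entry of $u/\Theta$ is a polynomial of degree less than $2m$ divided by $\prod_i(z-t_i)^2$. By partial fractions, there is a constant matrix $M$ such that

$$
u=\Theta\,wM. \tag{7}
$$

Replace $z$ by $1/z$. Since $u(1/z)=zw(z)$, $w(1/z)=zu(z)$ and $\Theta(1/z)=1/\Theta(z)$, identity (7) becomes

$$
\Theta\,w=uM. \tag{8}
$$

Applying $J$ to (7) and (8) gives $\Delta=TM$ and $T=\Delta M$. The first equation says that $M=T^{-1}\Delta$. The second shows that $\Delta$ is invertible, hence positive definite, and that $\Delta^{-1}=MT^{-1}$. Therefore

$$
\Delta^{-1}=T^{-1}\Delta\,T^{-1},\qquad\text{where}\quad T^{-1}=\begin{pmatrix}*&D^{-1}\\ D^{-1}&0\end{pmatrix}.
$$

Taking determinants, and reading off the lower right block, we obtain

$$
\sqrt{\det\Delta}=\det D,\qquad
\Delta^{-1}=\begin{pmatrix}*&*\\ *&D^{-1}CD^{-1}\end{pmatrix}. \tag{9}
$$

### Step 3. Substitution

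Since $\Delta$ is positive definite, so is $\Delta_n$ for large $n$. By (3) and (4), $K_{nm}\to\Phi(\Delta)$. Using (9) and substituting $v=Dy$, we get

$$
\Phi(\Delta)=\frac1{(2\pi)^m\det D}\int_{\mathbb R^m}|v_1\cdots v_m|\,e^{-v^{\top}D^{-1}CD^{-1}v/2}\,dv
=\frac{\det D}{(2\pi)^m}\,\Psi(C). \tag{10}
$$

For $t_i=\tanh\pi s_i$, the addition formulas give

$$
\frac{t_i-t_j}{1-t_it_j}=\tanh\pi(s_i-s_j),\qquad
\frac{\sqrt{(1-t_i^2)(1-t_j^2)}}{1-t_it_j}=\Gamma_{ij}.
$$

By (5) and the substitution $y_i\mapsto\sqrt{1-t_i^2}\,y_i$, respectively,

$$
\det D=\frac{\prod_{i<j}\tanh^4\pi(s_i-s_j)}{\prod_i(1-t_i^2)^2},
\qquad
\Psi(C)=\Psi(\Gamma)\prod_i(1-t_i^2).
$$

Insert these in (10) and multiply by $\prod_i\pi(1-t_i^2)$, as in (1). The result is (2). $\square$

## 4. The companion results

**Corollary 1** ([1, Theorem 1.1]). *With $\sigma=\pi(s_1-s_2)\ne0$,*

$$
k_2(s_1,s_2)=\tanh^2\sigma+\frac{|\sinh\sigma|}{\cosh^2\sigma}\,\arcsin\frac1{\cosh\sigma}.
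$$

*Proof.* For $|\delta|<1$, the substitution $y=rx$ gives

$$
G(\delta):=\int_0^\infty\!\!\int_0^\infty e^{-(x^2+2\delta xy+y^2)/2}\,dx\,dy
=\int_0^\infty\frac{dr}{1+2\delta r+r^2}=\frac{\arccos\delta}{\sqrt{1-\delta^2}} .
$$

Split the integral $\Psi(\Gamma)$ into four quadrants, and differentiate $G$ under the integral sign. At $\delta=1/\cosh\sigma$ this gives

$$
\Psi(\Gamma)=-2G'(\delta)-2G'(-\delta)
=4\,\frac{d}{d\delta}\,\frac{\arcsin\delta}{\sqrt{1-\delta^2}}
=\frac4{1-\delta^2}+\frac{4\delta\arcsin\delta}{(1-\delta^2)^{3/2}} .
$$

Since $\tanh^4\sigma=(1-\delta^2)^2$, formula (2) becomes $k_2=1-\delta^2+\delta\sqrt{1-\delta^2}\,\arcsin\delta$, as claimed. $\square$

**Corollary 2** ([1, Theorems 1.3 and 1.4]).

1. *Straighten each real zero $\tau$ with $|\tau|>1$ to $\pi^{-1}\operatorname{artanh}(1/\tau)$. For every $n$, these points have the same correlation functions as the straightened zeros from $(-1,1)$.*
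2. *Let $t_1,\dots,t_m$ be distinct, with $|t_i|<1$ for $i\le l$ and $|t_i|>1$ for $i>l$. Then $K_m=\lim_{n\to\infty}K_{nm}$ exists, and*
$$
K_m(t_1,\dots,t_m)=K_l(t_1,\dots,t_l)\,K_{m-l}(t_{l+1},\dots,t_m).
$$

*Proof.* As in [1], use the reversed polynomial $g_n(z)=z^nf_n(1/z)$. It has the same law as $f_n$, and almost surely its zeros are the reciprocals of those of $f_n$. This proves part 1.

For part 2, put $(F_i,x_i)=(f_n,t_i)$ for $i\le l$ and $(F_i,x_i)=(g_n,1/t_i)$ for $i>l$. Let $A_n$ be the covariance matrix of the values $F_i(x_i)$ and the derivatives $F_i'(x_i)$.

The entries of $A_n$ linking the two groups of indices come from

$$
\mathbb E f_n(x)g_n(y)=\sum_{k=0}^nx^ky^{n-k}
$$

by differentiating at most once in each variable. They are $O(n^3r^n)$ whenever $\max_i|x_i|<r<1$. So, after the coordinates are grouped, $A_n$ tends to a block diagonal matrix. Its blocks are the positive definite matrices $\Delta^{\rm in}$ and $\Delta^{\rm out}$ given by (4) at the points $x_1,\dots,x_l$ and $x_{l+1},\dots,x_m$.

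The limiting Gaussian density therefore factors. The Kac–Rice formula in the appendix and the change of variables $x_i=1/t_i$ for $i>l$ give

$$
K_{nm}(t_1,\dots,t_m)=\Phi(A_n)\prod_{i>l}t_i^{-2}
\ \longrightarrow\
\Phi(\Delta^{\rm in})\cdot\Big(\Phi(\Delta^{\rm out})\prod_{i>l}t_i^{-2}\Big).
$$

The same computation for each group alone identifies the two factors as $K_l$ and $K_{m-l}$. $\square$

## Appendix. The Kac–Rice formula

This is the counting argument of Kac [4]. Formula (3) is the case $F_1=\dots=F_m=f_n$.

**Lemma.** *Let $F_1,\dots,F_m$ be jointly Gaussian, centred real polynomials of degree at most $n$. For $x\in\mathbb R^m$, let $A(x)$ be the covariance matrix of*

$$
\big(F_1(x_1),\dots,F_m(x_m),\,F_1'(x_1),\dots,F_m'(x_m)\big).
$$

*If $A(t)$ is positive definite, then $\mathbb E\prod_iN(F_i,I_i)\big/\prod_i|I_i|\to\Phi(A(t))$ as the intervals $I_i\ni t_i$ shrink to $t_i$.*

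*Proof.* Take the intervals so small that $A(x)$ is positive definite on the closure of the box $Q=\prod_iI_i$. Almost surely $F_i$ does not vanish at the endpoints of $I_i$. Put

$$
N_i^\varepsilon=\frac1{2\varepsilon}\int_{I_i}\mathbf 1_{\{|F_i(\xi)|<\varepsilon\}}\,|F_i'(\xi)|\,d\xi .
$$

The polynomial $F_i$ has at most $n$ intervals of monotonicity, and each contributes at most $1$. Thus $N_i^\varepsilon\le n$. For all sufficiently small $\varepsilon$, each side of each zero contributes exactly $1/2$ and nothing else contributes, so $N_i^\varepsilon=N(F_i,I_i)$. Bounded convergence and Tonelli's theorem give

$$
\mathbb E\prod_iN(F_i,I_i)
=\lim_{\varepsilon\to0}\int_Q\frac1{(2\varepsilon)^m}\int_{[-\varepsilon,\varepsilon]^m}\int_{\mathbb R^m}|v_1\cdots v_m|\,p_{A(x)}(b,v)\,dv\,db\,dx .
$$

The density $p_{A(x)}(b,v)$ is continuous. It is bounded by $\alpha e^{-\beta|v|^2}$, with constants $\alpha,\beta>0$ independent of $x\in Q$ and $b$. By dominated convergence, the limit equals $\int_Q\Phi(A(x))\,dx$. Divide by $|Q|$ and use the continuity of $\Phi(A(x))$. $\square$
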